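\documentclass[aps,prl,twocolumn,footinbib]{revtex4-1}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Pure $n$-body Rydberg interactions via phonons in a commensurate standing wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mechanical forces between Rydberg atoms in harmonic tweezers are known to induce two- and three-body spin interactions. We show that one static optical standing wave extends this mechanism to every order. If each Rydberg excitation displaces a mediator atom by half a period of the standing wave, the motion of this atom generates an $n$-body Ising interaction among the $n$ spins around it. The only by-products are one- and two-body terms, which can be cancelled. For linear forces this is exact for every $n$, temperature and spin-phonon coupling, and the interaction strength is independent of $n$. In a deep standing wave it saturates a bound obeyed by all static, symmetrically coupled mediators, which harmonic mediators miss by a factor exponential in $n$. For laser-driven arrays we bound the error of the effective spin model uniformly in the number of atoms. We give geometries for three-, four- and six-body plaquette models, including the $\mathbb{Z}_2$ gauge theory, and estimate couplings of a few kHz.
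\end{abstract}

\maketitle

\textit{\textbf{Introduction.}---}
Lattice gauge theories and many constrained spin models are built from products of three or more Pauli operators~\cite{Wegner,NewmanMoore,XuMoore}, whereas the native interactions of Rydberg quantum simulators are pairwise. Gambetta, Li, Schmidt-Kaler and Lesanovsky showed that atomic motion can narrow this gap~\cite{Gambetta}. Eliminating the phonons of a tweezer array leaves tunable three-body terms, and they raised the possibility of reaching orders $n>3$. The collective modes of Rydberg ion crystals add four-body terms~\cite{GambettaIons}. Linear coupling to harmonic modes cannot go further, because the induced energy is quadratic in forces that are themselves bilinear in the Rydberg occupations. A recent static scheme based on electronic resonances is also of third order~\cite{Samajdar}. Higher orders can be reached with time-dependent control, such as conditional geometric phases~\cite{WangZanardi}, spin-dependent squeezing~\cite{Katz,Shinbrough} or Floquet driving~\cite{Koyluoglu}. They can also be reproduced in a low-energy subspace by gadgets that use several ancilla qubits per term~\cite{JordanFarhi,Chancellor}.

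In this work we obtain a pure $n$-body interaction, for any $n$, from a time-independent Hamiltonian with one mediator atom per term. The mediator sits in a tweezer and in an optical standing wave. Every excited spin pushes it by half a period, so that the shape of its potential depends only on the parity of the number of excitations. Since this is a symmetry and not a perturbative process, all terms of order $3$ to $n-1$ vanish identically and the $n$-body term does not weaken as $n$ grows. We determine the largest strength that a static, symmetrically coupled mediator can provide and show that ours reaches it. We also control the laser-driven dynamics of arbitrarily large arrays.

The closest precedent is in superconducting circuits. A harmonic plus a cosine potential describes the rf-SQUID coupler, whose energy Kafri \textit{et al.}\ wrote as a periodic function of the qubit fluxes~\cite{Kafri}. Its multi-qubit terms were small in the regimes they examined, and later designs enhanced the three- and four-body ones~\cite{Melanson,Schondorf}. Assigning a phase $\pi$ to each spin is familiar from parity gates and measurements~\cite{WangZanardi,Nigg}. What is new here, to our knowledge, is the use of this commensurability in a static mediator, the resulting exact interaction of arbitrary order, and the bounds on its strength and validity. Proofs are given in the Supplemental Material (SM).

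\textit{\textbf{Model.}---}
We consider a planar array of two-level atoms $j$, called spins, with Rydberg number operators $n_j$ and $Z_j=1-2n_j$. A laser drives them with Rabi frequency $\Omega$ and detunings $\Delta_j$. Further atoms $c$ of mass $m$, the mediators, remain in a Rydberg state throughout. Each lies on the axis of a regular polygon of $n$ spins, written $j\in c$, and interacts with these spins only. Each spin belongs to at most $k$ polygons.

As in Ref.~\cite{Gambetta}, we expand the pair potentials to first order in the atomic displacements. An excited spin $j\in c$ then exerts on the mediator a force with axial component $f$ and in-plane component $f_\perp\bm e_{jc}$, where $|\bm e_{jc}|=1$. With a standing wave along the axis, the mediator Hamiltonian is
\begin{align}
h_c={}&\frac{\bm p_c^2}{2m}+\frac m2\left(\omega^2z_c^2+\omega_\perp^2\bm\rho_c^2\right)-U\cos(qz_c)\nonumber\\
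&-\sum_{j\in c}n_j\left(fz_c+f_\perp\bm e_{jc}\cdot\bm\rho_c\right),\label{hc}
\end{align}
where $z_c$ and $\bm\rho_c$ are its axial and in-plane displacements. The full Hamiltonian reads
\begin{equation}
H=\sum_j\left(\Omega\sigma_j^x+\Delta_jn_j+h_j\right)+\sum_{j<l}V_{jl}n_jn_l+\sum_ch_c .\label{H}
\end{equation}
Here $h_j$ describes spin atom $j$ in its harmonic trap, including the reaction force that acts when $n_j=1$. The direct couplings $V_{jl}$ are taken at points where the spin-spin potential has zero slope. Microwave dressing gives separate control of such values and slopes~\cite{Gambetta}. We let $\omega$ be the lowest trapping frequency. All exact statements below refer to Eqs.~\eqref{hc} and~\eqref{H}; the curvature of the pair potentials is estimated at the end.

The displacement per excitation, the polaron energies and the dimensionless spin-phonon coupling are
\begin{equation}
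\delta=\frac{f}{m\omega^2},\quad A=\frac{f^2}{2m\omega^2},\quad A_\perp=\frac{f_\perp^2}{2m\omega_\perp^2},\quad \eta=\frac{\delta}{2\ell},
\end{equation}
with $\ell=\sqrt{\hbar/2m\omega}$, so that $A=\eta^2\hbar\omega$. We do not assume that $\eta$ is small.

\textit{\textbf{Phonon-mediated $n$-body interactions.}---}
We first set $\Omega=0$ and tune the force to the condition
\begin{equation}
q\delta=\pi .\label{comm}
\end{equation}
The polaron transformation~\cite{Porras,Gambetta} removes the linear forces by translating each atom. In particular $z_c\to z_c+\delta N_c$, with $N_c=\sum_{j\in c}n_j$. Under Eq.~\eqref{comm} the standing wave becomes
\begin{equation}
\cos(qz_c+\pi N_c)=B_c\cos(qz_c),\qquad B_c=\prod_{j\in c}Z_j .
\end{equation}
The axial motion is therefore governed by one of just two operators,
\begin{equation}
h_\pm=\frac{p^2}{2m}+\frac{m\omega^2z^2}{2}\mp U\cos(qz),\label{hpm}
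\end{equation}
according to whether $B_c=\pm1$. Apart from this, the translation only changes the detunings to values $\widetilde\Delta_j$ and adds the pair interaction $-\sum_{j<l}\widetilde V_{jl}n_jn_l$, with
\begin{equation}
\widetilde V_{jl}=2\sum_{c\ni j,l}\left(A+A_\perp\,\bm e_{jc}\cdot\bm e_{lc}\right).\label{Vt}
\end{equation}
We cancel it by choosing $V_{jl}=\widetilde V_{jl}$. For an isolated polygon this prescribes the direct potential at $\lfloor n/2\rfloor$ distances. Tracing out all phonons at inverse temperature $\beta$ then gives, up to a constant factor, the Gibbs weight of
\begin{equation}
H_{n\mathrm B}=-J\sum_c\prod_{j\in c}Z_j+\sum_j\widetilde\Delta_jn_j ,\label{HnB}
\end{equation}
with
\begin{equation}
J=\frac1{2\beta}\ln\frac{\mathrm{Tr}\,e^{-\beta h_+}}{\mathrm{Tr}\,e^{-\beta h_-}} .\label{J}
\end{equation}
Equations~\eqref{HnB} and~\eqref{J} are our central result. They hold for arbitrary $U$, $\eta$, $\beta$ and array size, and the laser detunings can be chosen such that $\widetilde\Delta_j=0$. The order $n$ does not appear in $J$. At every finite temperature $J$ is nonzero and has the sign of $U$, which is reversed by shifting the standing wave by half a period. Thermal motion changes the value of $J$ but generates no other term.

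The same argument applies to the square array of Ref.~\cite{Gambetta}, which has no separate mediators. With nearest-neighbor forces, atom $j$ is displaced by $\delta n_j(n_{j-\hat x}-n_{j+\hat x},\,n_{j-\hat y}-n_{j+\hat y})$. A standing wave $\cos[q(x_j+y_j)]$ obeying Eq.~\eqref{comm} thus acquires the sign $1-n_j+n_j\prod_lZ_l$, where $l$ runs over the four neighbors. This adds an exact five-body interaction to the terms found there.

Parity is not the only possibility. Let $w=e^{-q^2\ell^2/2}=e^{-\pi^2/8\eta^2}$, and let $g(N)$ be any real function on $\{0,\dots,n\}$ whose discrete Fourier coefficients obey
\begin{equation}
\sum_r|\hat g_r|\le w^2\hbar\omega/16 .\label{gbound}
\end{equation}
We show in the SM that $\lceil n/2\rceil$ standing waves, none of shorter period than the one above, make the ground-state energy of the axial motion exactly $-AN^2+g(N)$ plus a constant. For $g=g_0\,n_1n_2\cdots n_n$ the left side of Eq.~\eqref{gbound} equals $|g_0|$. The density product of Ref.~\cite{Gambetta} therefore also extends to any order, with a strength independent of $n$.

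\textit{\textbf{Strength of the interactions.}---}
At zero temperature $2J$ is the difference between the ground-state energies of $h_-$ and $h_+$. In a shallow and in a deep standing wave we find, respectively,
\begin{subequations}
\begin{align}
|J-Uw|&\le\frac{U^2}{8(\hbar\omega-U)}\quad(0<U<\hbar\omega),\label{shallow}\\
\lim_{U\to\infty}J&=\frac A2 .\label{deep}
\end{align}
\end{subequations}
The Debye-Waller factor $w$ is of order one when $\eta\gtrsim1$. The scheme thus operates at strong spin-phonon coupling.

To see how far $J$ could be improved, consider any static mediator that couples identically to $n\ge3$ spins. Its Hamiltonian is $h_0+NY$, where $N$ is the number of excitations and $h_0$, $Y$ are otherwise arbitrary. Let $F(N)$ be its free energy, or its ground-state energy, and let $J_n$ be the coefficient of $Z_1\cdots Z_n$ in $F$. The largest pair interaction that the mediator induces is
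\begin{equation}
M=\max_{0\le N\le n-2}\left|F(N+2)-2F(N+1)+F(N)\right| .
\end{equation}
In the SM we prove that
\begin{subequations}
\begin{align}
|J_n|&\le M/8&&\text{for every mediator},\label{gen}\\
|J_n|&\le 2^{1-n}M&&\text{for harmonic mediators}.\label{harm}
\end{align}
\end{subequations}
The harmonic class allows any number of modes, with forces and spring constants that both depend linearly on $N$. It therefore includes the second-order expansion of the pair potential.

For the axial motion in Eq.~\eqref{hc} one has $|J_n|=|J|$ and $M=2A+4|J|$. By Eq.~\eqref{deep}, the ratio $|J_n|/M$ tends to $1/8$ for every $n$. The bound~\eqref{gen} is thus sharp, and the standing wave gains a factor of at least $2^{n-4}$ over every harmonic mediator in this class. The bound also shows that pair terms, and hence their compensation, are unavoidable for symmetric coupling.

\textit{\textbf{Driven dynamics.}---}
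We now switch on the laser. Let $\mathcal V$ be the map that attaches to each spin configuration its vibrational ground state. Up to a constant, $\mathcal V^\dagger H\mathcal V$ equals
\begin{equation}
H_{\rm spin}=H_{n\mathrm B}+\sum_j\widetilde\Omega_j\sigma_j^x ,\label{Hspin}
\end{equation}
with $J$ taken at zero temperature. The ratio $\widetilde\Omega_j/\Omega>0$ is a Franck-Condon overlap. By reflection symmetry it does not depend on the state of any spin, so no conditional spin flips appear. For small $U$, each mediator coupled to spin $j$ contributes a factor $\exp(-\eta^2/2-A_\perp/2\hbar\omega_\perp)$.

The accuracy of Eq.~\eqref{Hspin} is set by $\Gamma$, the smallest absolute energy change in a spin flip that leaves the vibrational ground state. It obeys
\begin{equation}
\Gamma\ge\hbar\omega-|U|(1+w)-2k|J|-\max_j|\widetilde\Delta_j| ,\label{Gamma}
\end{equation}
which is useful for standing waves of moderate depth. Suppose that $0<\Omega\le\Gamma$ and that the system starts in a state $\mathcal V\ket\psi$. An example is the product state in which all spins are de-excited and all atoms are cooled to their motional ground state. For any local function $O$ of the occupations in a $d$-dimensional array, the expectation values under $H$ and under $H_{\rm spin}$ satisfy
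\begin{equation}
\left|\av O_t-\av O_t^{\rm spin}\right|\le C\|O\|\,\frac\Omega\Gamma\left(1+\frac{\Omega t}\hbar\right)^{d+1}.\label{dyn}
\end{equation}
The constant $C$, which we have not optimized, depends on the local geometry and on the support of $O$. It depends neither on the number of atoms nor on $\eta$, $U$ or the trapping frequencies. If the initial spin configuration is definite and each atom is thermally excited with probability at most $p$, the error grows by at most $C\|O\|p(1+\Omega t/\hbar)^d$.

The proof combines a local Schrieffer-Wolff transformation~\cite{Bravyi} with a Lieb-Robinson bound~\cite{NSY}, a strategy known from prethermalization~\cite{Abanin}. It also covers the model of Ref.~\cite{Gambetta} whenever $\Gamma\ge\Omega$, with overlaps that then depend on the configuration. In that work the decoupling at finite $\Omega$ was tested numerically for three atoms.

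\textit{\textbf{Plaquette models on two-dimensional lattices.}---}
For a mediator at height $z_0$ above a polygon of radius $\rho_0$ one has $A_\perp/A=(\rho_0\omega/z_0\omega_\perp)^2$. The height can thus be used to remove part of Eq.~\eqref{Vt}. Table~\ref{tab} lists four examples. The three-body model needs no direct interaction at all, and the four-body models need one only between nearest neighbors. The six-body model needs the nearest- and next-nearest-neighbor couplings $V_1$ and $V_2$, the two values controlled by the dressing scheme of Ref.~\cite{Gambetta}. At an open boundary the same values apply if incomplete plaquettes also carry a mediator.

\begin{table}[t]
\caption{\textbf{Pure plaquette models.} Mediators are placed over the plaquettes indicated, and $V_{1,2}$ follow from Eq.~\eqref{Vt}. The first three rows give the transverse-field Newman-Moore model~\cite{NewmanMoore}, the $\mathbb Z_2$ gauge theory~\cite{Wegner} and the Xu-Moore model~\cite{XuMoore}.}
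\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccccc}
Lattice&Plaquettes&$n$&$k$&$A_\perp/A$&$V_1$&$V_2$\\
\hline
triangular&upward&3&3&2&0&0\\
square&alternate&4&2&1&$2A$&0\\
square&all&4&4&1&$4A$&0\\
honeycomb&all&6&3&1&$6A$&$A$
\end{tabular}
\end{ruledtabular}
\end{table}

As a numerical illustration we take the gauge theory in a dual-species array~\cite{Anand}, with $^{23}$Na mediators in isotropic traps. Counterpropagating beams at $532$~nm fix $\delta=133$~nm. Choosing $\eta=1$ gives $\omega\approx2\pi\times50$~kHz and $w\approx0.29$. The required slope of the pair potential is $h\times1.1$~MHz$/\mu$m, compared with $h\times1.45$~MHz$/\mu$m for the dressed potential of Ref.~\cite{Gambetta}. For $U=0.3\hbar\omega$, Eqs.~\eqref{shallow} and~\eqref{Gamma} give $J/h=(4.3\pm0.8)$~kHz and $\Gamma>0.19\hbar\omega$. The time $\hbar/J\approx37\ \mu$s lies within the $50\ \mu$s window adopted there for three-body terms.

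If the mediators alternate above and below the plane, the reaction forces on the spins cancel and $\widetilde\Omega\approx e^{-2}\Omega$. The transverse dynamics is then slower than $J$ and calls for millisecond lifetimes, such as those of circular Rydberg states~\cite{Holzl}. Errors in the phase of the standing wave or in Eq.~\eqref{comm} affect the multi-body terms only at second order. For an $R^{-3}$ potential at $R=5\ \mu$m, we estimate that curvature produces three-body terms of about $5\%$ of $J$, which vanish at leading order for a suitable curvature (see SM). These figures are estimates: we have not designed dressed potentials for specific Rydberg levels.

\textit{\textbf{Conclusions.}---}
A standing wave commensurate with the polaron displacement turns the phonon-mediated interactions of a Rydberg array into pure interactions of any order. Their strength is independent of the order and can reach the limit for symmetric static mediators. The resulting spin models describe the driven array with an error that does not grow with its size. The construction uses only state-dependent forces and a periodic potential, so it may also be useful for trapped ions and molecules. Open directions include a treatment of the full pair potential and the extension to multi-body terms that do not commute with each other.

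\clearpage
\widetext
\begin{center}
\textbf{\large Supplemental Material for ``Pure $n$-body Rydberg interactions via phonons in a commensurate standing wave''}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{quote}
\small We first derive the effective interaction and its strength. We then prove the bounds for general and harmonic mediators and construct arbitrary symmetric interactions. Next we prove the error bound for the driven dynamics. The last section treats imperfections, and its curvature estimate is perturbative.
\end{quote}

\section{Polaron transformation and coupling strength}

At $\Omega=0$ all $n_j$ are conserved, so we may fix a spin configuration. Completing the squares in Eq.~\eqref{hc} gives
\begin{equation}
h_c=\frac{\bm p_c^2}{2m}+\frac{m\omega^2}2(z_c-\delta N_c)^2+\frac{m\omega_\perp^2}2(\bm\rho_c-\bar{\bm\rho}_c)^2-U\cos(qz_c)-AN_c^2-A_\perp\Big|\sum_{j\in c}n_j\bm e_{jc}\Big|^2,\label{square}
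\end{equation}
with $\bar{\bm\rho}_c=(f_\perp/m\omega_\perp^2)\sum_{j\in c}n_j\bm e_{jc}$. Since $n_j^2=n_j$, the last two terms equal
\begin{equation}
-(A+A_\perp)N_c-2\sum_{j<l\in c}(A+A_\perp\bm e_{jc}\cdot\bm e_{lc})\,n_jn_l ,
\end{equation}
which yields Eq.~\eqref{Vt}. Translating spin atom $j$ contributes only a term proportional to $n_j$. After all translations, the spins enter the motional Hamiltonian only through the choice between $h_+$ and $h_-$. With $\mathcal Z_\pm=\mathrm{Tr}\,e^{-\beta h_\pm}$, mediator $c$ therefore contributes the factor $\mathcal Z_{B_c}=\sqrt{\mathcal Z_+\mathcal Z_-}\,e^{\beta JB_c}$. This proves Eqs.~\eqref{HnB} and~\eqref{J}.

\textit{Sign of $J$.} The Feynman-Kac formula gives $\mathcal Z_\pm=\mathcal Z_0\av{e^{\pm UX}}$. Here $X=\int_0^\beta\cos[qz(\tau)]\,d\tau$, and $z(\tau)$ is the centered Gaussian process of the oscillator. Every moment of $X$ is positive, because
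\begin{equation}
\Big\langle\prod_{i=1}^r\cos[qz(\tau_i)]\Big\rangle=2^{-r}\sum_{s_i=\pm1}\exp\Big[-\frac{q^2}2\Big\langle\Big(\sum_is_iz(\tau_i)\Big)^2\Big\rangle\Big]>0 .
\end{equation}
Hence $\mathcal Z_+-\mathcal Z_-=2\mathcal Z_0\av{\sinh UX}$ has the sign of $U$. To lowest order, $J=U\exp[-\tfrac12q^2\ell^2\coth(\beta\hbar\omega/2)]+O(U^3)$.

\textit{Shallow standing wave.} Let $\epsilon_\pm$ be the ground-state energies of $h_\pm$, measured from $\hbar\omega/2$. At zero temperature $J=(\epsilon_--\epsilon_+)/2$. We use Temple's inequality~\cite{ReedSimon}: if a trial state has mean energy $\bar E$ and variance $v$, and the second eigenvalue is at least $b>\bar E$, then the lowest eigenvalue lies in $[\bar E-v/(b-\bar E),\bar E]$.

The ground states of $h_\pm$ are even, and in the even sector the min-max principle allows $b=2\hbar\omega-U$. The oscillator vacuum has $\bar E=\mp Uw$ and $v=U^2(1-w^2)^2/2\le U^2/2$. For $0<U<\hbar\omega$ we obtain
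\begin{equation}
0\le\mp Uw-\epsilon_\pm\le\frac{U^2}{4(\hbar\omega-U)},
\end{equation}
which implies Eq.~\eqref{shallow}.

The first excited level of $h_\pm$ is at least $\hbar\omega-|U|$, and $\epsilon_\pm\le|U|w$. Every vibrational gap is thus at least $\hbar\omega-|U|(1+w)$. A spin flip changes $H_{n\mathrm B}$ by at most $2k|J|+|\widetilde\Delta_j|$, and Eq.~\eqref{Gamma} follows.

\textit{Deep standing wave.} Let $h_{\rm lat}=p^2/2m+2U\sin^2(qz/2)$. The bottom of its spectrum is $e_0=O(\sqrt U)$, with a positive periodic solution $\phi$. Up to a common constant, $\epsilon_+$ and $\epsilon_-$ are the ground-state energies $E_+$ and $E_-$ of $h_{\rm lat}+Az^2/\delta^2$ and $h_{\rm lat}+A(z-\delta)^2/\delta^2$.

Normalize $\phi$ on the cell $|z|\le\delta$. Since $2U\av{\sin^2(qz/2)}_\phi\le e_0$, the density $\phi^2$ concentrates at $z=0$ as $U\to\infty$. Take a fixed smooth cutoff $\chi$, supported in the cell and equal to one for $|z|\le\delta/2$. Then
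\begin{equation}
\bra{\chi\phi}(h_{\rm lat}-e_0)\ket{\chi\phi}=\frac{\hbar^2}{2m}\int\chi'^2\phi^2\,dz\to0,\qquad\bra{\chi\phi}z^2\ket{\chi\phi}\to0,\qquad\|\chi\phi\|\to1,
\end{equation}
so $E_+\le e_0+o(1)$.

A Gaussian trial state at $z=0$ gives $E_-=O(\sqrt U)$, so the corresponding ground state has $\av{\sin^2(qz/2)}=O(U^{-1/2})$. For $0\le x\le1$ one has $1-x^2\le2(1-x)\le2\cos(\pi x/2)$. This implies $(z-\delta)^2/\delta^2\ge1-2|\sin(qz/2)|$ for all $z$. Hence $E_-\ge e_0+A-O(U^{-1/4})$, and $\liminf J\ge A/2$. The opposite inequality $|J|\le A/2$ follows from the concavity shown in the next section. This proves Eq.~\eqref{deep}.

\textit{Franck-Condon overlap.} The ground states $\varphi_\pm$ of $h_\pm$ are positive and even. Exciting a spin changes the axial state of an adjacent mediator from $\varphi_B(z-\delta N)$ to $\varphi_{-B}(z-\delta N-\delta)$. Their overlap is $\int\varphi_B(z)\varphi_{-B}(z-\delta)\,dz$, and the substitution $z\to\delta-z$ shows that it is the same for $B=\pm1$. All other modes are oscillators displaced by an amount independent of the other spins. This proves Eq.~\eqref{Hspin}.

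\section{Bounds for static mediators}

By the Gibbs variational principle, $F(N)$ is a minimum of functions affine in $N$ and is therefore concave. The same holds for the ground-state energy. Thus $D(r)=F(r+2)-2F(r+1)+F(r)$ lies in $[-M,0]$. For our mediator $D(r)=-2A-4J(-1)^r$, which gives $|J|\le A/2$. In general,
\begin{equation}
J_n=2^{-n}\sum_{N=0}^n\binom nN(-1)^NF(N)=2^{-n}\sum_{r=0}^{n-2}\binom{n-2}r(-1)^rD(r).\label{Jn}
\end{equation}
For $n\ge3$ the binomial coefficients with even $r$ sum to $2^{n-3}$, as do those with odd $r$. The two groups contribute with opposite signs, which proves Eq.~\eqref{gen}.

A harmonic mediator has the Hamiltonian $\bm p^2/2m+\bm x^TK\bm x/2-\bm f\cdot\bm x$, with $K=K_0+NK_1$ positive definite for $0\le N\le n$ and $\bm f=\bm f_0+N\bm f_1$. The product formula for $\sinh$ gives, with $\nu_r=2\pi r/\beta\hbar$,
\begin{equation}
F(N)=\text{const}-\frac12\bm f^TK^{-1}\bm f+\frac1{2\beta}\ln\det K+\frac1\beta\sum_{r\ge1}\ln\det\Big(1+\frac K{m\nu_r^2}\Big).
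\end{equation}
In each term we diagonalize the constant matrix and $K_1$ simultaneously. Up to a constant, $F$ becomes a positive combination of functions $-(a+bN)^2/(1+sN)$ and $\ln(1+sN)$ with $s>-1/n$. Their second derivatives are $-2(b-as)^2(1+sN)^{-3}$ and $-s^2(1+sN)^{-2}$. For $u>0$ and $0\le N\le n$,
\begin{equation}
(1+sN)^{-u}\propto\int_0^\infty x^{u-1}e^{-x}e^{-xsN}\,dx .
\end{equation}
Hence $-F''(N)$ is a positive mixture of exponentials $e^{-yN}$ with real $y$. Since $D(r)=\int_0^1\!\int_0^1F''(r+x+x')\,dx\,dx'$, we can write $D(r)=-\int e^{-yr}d\mu(y)$ with a positive measure $\mu$. Equation~\eqref{Jn} now gives
\begin{equation}
2^n|J_n|\le\int|1-e^{-y}|^{n-2}\,d\mu\le\int\big(1+e^{-y(n-2)}\big)\,d\mu=|D(0)|+|D(n-2)|\le2M .
\end{equation}
This proves Eq.~\eqref{harm}. The zero-temperature case follows by letting $\beta\to\infty$.

\section{Arbitrary symmetric interactions}

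Let $L=n+1$, write $g(N)=\sum_r\hat g_re^{2\pi irN/L}$ with $r$ taken modulo $L$, and set $\|u\|_1=\sum_r|u_r|$. We replace the standing wave by $\sum_ru_r\phi_r(z)$ with $u_{-r}=u_r^*$. Here $\phi_r=e^{2\pi irz/L\delta}$ for $|r|<L/2$, and $\phi_{L/2}=\cos(\pi z/\delta)$ if $L$ is even. This potential consists of a constant and $\lceil n/2\rceil$ standing waves.

After the polaron translation, the axial ground-state energy is $\hbar\omega/2-AN^2+\epsilon(N)$. The shift $\epsilon(N)$ is that of the oscillator ground state under the perturbation
\begin{equation}
W_N=\sum_ru_r\,e^{2\pi irN/L}\phi_r(z).
\end{equation}
For $\|W_N\|<\hbar\omega/2$ it is given by Kato's convergent series~\cite{Kato},
\begin{equation}
\epsilon(N)=\sum_{p\ge1}\frac{(-1)^p}p\sum_{\substack{k_1+\dots+k_p=p-1\\k_i\ge0}}\mathrm{Tr}\big[W_N\mathcal G^{(k_1)}\cdots W_N\mathcal G^{(k_p)}\big],
\end{equation}
where $\mathcal G^{(0)}=-\ket0\bra0$ and $\mathcal G^{(k)}=\sum_{\nu\ge1}(\nu\hbar\omega)^{-k}\ket\nu\bra\nu$ for $k\ge1$.

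The first order has Fourier coefficients $w_ru_r$, with $w_r=\bra0\phi_r\ket0\ge w$. Order $p$ consists of $\binom{2p-2}{p-1}$ traces, each containing a rank-one factor, and $|\phi_r|\le1$. Its Fourier coefficients are therefore $p$-linear in $u$, with $\ell^1$ norm at most $p^{-1}\binom{2p-2}{p-1}\|u\|_1^p/(\hbar\omega)^{p-1}$. Write $\hat\epsilon_r=w_ru_r+\mathcal R_r(u)$. On the ball $\|u\|_1\le w\hbar\omega/8$ the remainder $\mathcal R$ has Lipschitz constant at most
\begin{equation}
\sum_{p\ge2}\binom{2p-2}{p-1}\Big(\frac w8\Big)^{p-1}=\Big(1-\frac w2\Big)^{-1/2}-1\le(\sqrt2-1)\,w<\frac w2 ,
\end{equation}
where we used convexity in $w\in[0,1]$. Under Eq.~\eqref{gbound}, the map $u_r\mapsto[\hat g_r-\mathcal R_r(u)]/w_r$ sends this ball into itself and contracts distances by a factor $1/2$. It also preserves $u_{-r}=u_r^*$. Its fixed point satisfies $\epsilon(N)=g(N)$ for all $N$.

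\section{Validity of the spin-phonon decoupling}

We set $\hbar=1$ and write $H=H_0+\Omega\sum_j\sigma_j^x$. The proof uses only the following structure. Each term of $H_0$ is diagonal in the spins, has finite range and acts on the motion of at most one atom. Each atom has a discrete motional spectrum with a unique ground state. The terms of $H_0$ commute with each other, so evolution under $H_0$ enlarges the support of an operator by a fixed distance at most. Below, $C$ denotes constants that depend only on the local geometry and on the support of $O$.

\textit{Lieb-Robinson bound.} We use the following result, which allows infinite-dimensional local Hilbert spaces~\cite{NSY}. Let $T$ be the propagator of $\sum_jK_j(t)$, where the $K_j$ are bounded, self-adjoint, piecewise strongly continuous and supported within a distance $r_0$ of site $j$. Put $\tau=\int\max_j\|K_j(t)\|\,dt$. For local operators $O$ and $O'$ at distance $r$,
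\begin{equation}
\|[T^\dagger OT,O']\|\le C\|O\|\|O'\|\min\big(1,e^{v\tau-r/r_0}\big),
\end{equation}
with $v$ fixed by the geometry. Summing over the position of the second operator gives, for any family $O'_j$ of bounded range,
\begin{equation}
\sum_j\|[T^\dagger OT,O'_j]\|\le C\|O\|\,(1+\tau)^d\max_j\|O'_j\| .\label{LR}
\end{equation}

\textit{Local transformation.} Let $\mathcal M_j$ be the set of atoms whose motional Hamiltonian depends on $n_j$. For a spin configuration $\bm s$, denote their joint eigenstates by $\ket{\bm s,\nu}$, with $\nu=0$ the ground state. Let $P_j=\sum_{\bm s}\ket{\bm s,0}\bra{\bm s,0}$ and $Q_j=1-P_j$. We split the drive into
\begin{equation}
V_{\rm d}=\Omega\sum_j\big(P_j\sigma_j^xP_j+Q_j\sigma_j^xQ_j\big),\qquad V_{\rm od}=\Omega\sum_j\big(Q_j\sigma_j^xP_j+P_j\sigma_j^xQ_j\big),
\end{equation}
and put $H_{\rm d}=H_0+V_{\rm d}$. Flipping spin $j$ does not change the ground states of atoms outside $\mathcal M_j$. Therefore $H_{\rm d}$ preserves the range of $\mathcal V$, and $H_{\rm d}\mathcal V=\mathcal V(\mathcal V^\dagger H\mathcal V)$.

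Let $\bm s^j$ be the configuration $\bm s$ with spin $j$ flipped, and define
\begin{equation}
G_j=\sum_{\bm s}\sum_{\nu\ne0}\frac{\ket{\bm s^j,\nu}\bra{\bm s^j,\nu}\sigma_j^x\ket{\bm s,0}\bra{\bm s,0}}{E_{\bm s^j,\nu}-E_{\bm s,0}},\qquad S=\Omega\sum_j\big(G_j-G_j^\dagger\big).
\end{equation}
The denominators are energy differences of $H_0$, and $\Gamma$ is the infimum of their absolute values. They depend only on spins near $j$, so $G_j$ has bounded range. Different $\bm s$ are mapped into orthogonal spin sectors, so $\|G_j\|\le1/\Gamma$. Because $G_j=Q_jG_jP_j$, also $\|G_j-G_j^\dagger\|\le1/\Gamma$.

By construction $[S,H_0]=-V_{\rm od}$. For a finite array this commutator is bounded, so $e^{\theta S}$ preserves the domain of $H_0$. Differentiating $e^{\theta S}(H_{\rm d}+\theta V_{\rm od})e^{-\theta S}$ with respect to $\theta$ and integrating gives
\begin{equation}
e^SHe^{-S}=H_{\rm d}+H_{\rm res},\qquad H_{\rm res}=\int_0^1e^{\theta S}\,[S,V_{\rm d}+\theta V_{\rm od}]\,e^{-\theta S}\,d\theta .\label{res}
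\end{equation}
The commutator in the integrand is a sum of terms of bounded range, a bounded number per site, each of norm at most $2\Omega^2/\Gamma$.

\textit{Error bound.} Let $O(t)$ and $O_{\rm d}(t)$ be the Heisenberg evolutions of $O$ under $H$ and $H_{\rm d}$. We use $\|e^SXe^{-S}-X\|\le\|[S,X]\|$ at the initial and final times, and Duhamel's formula in between:
\begin{equation}
\|O(t)-O_{\rm d}(t)\|\le\|[S,O]\|+\|[S,O_{\rm d}(t)]\|+\int_0^t\|[H_{\rm res},O_{\rm d}(t')]\|\,dt' .\label{duh}
\end{equation}
In the interaction picture of $H_0$ one has $O_{\rm d}(t)=T^\dagger(e^{iH_0t}Oe^{-iH_0t})T$. The operator in parentheses is local, and $T$ is generated by terms of bounded range and norm at most $\Omega$. Equation~\eqref{LR} thus applies with $\tau\le\Omega t$, and bounds the first two terms of Eq.~\eqref{duh} by $C\|O\|(\Omega/\Gamma)(1+\Omega t)^d$.

For the last term, Eq.~\eqref{res} gives
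\begin{equation}
\|[H_{\rm res},O_{\rm d}(t')]\|\le\int_0^1\big\|\big[[S,V_{\rm d}+\theta V_{\rm od}],\,e^{-\theta S}O_{\rm d}(t')e^{\theta S}\big]\big\|\,d\theta .
\end{equation}
The product $Te^{\theta S}$ is again a propagator of the required form, with $\tau\le\Omega t'+\Omega/\Gamma\le\Omega t'+1$. By Eq.~\eqref{LR} the right side is at most $C\|O\|(\Omega^2/\Gamma)(1+\Omega t')^d$. Integrating over $t'$, we arrive at
\begin{equation}
\|O(t)-O_{\rm d}(t)\|\le C\|O\|\,\frac\Omega\Gamma\,(1+\Omega t)^{d+1}.\label{norm}
\end{equation}
In the state $\mathcal V\ket\psi$, the expectation value of $O_{\rm d}(t)$ is that of $\mathcal V^\dagger O\mathcal V$ evolved under $\mathcal V^\dagger H\mathcal V$. For functions of the occupations $\mathcal V^\dagger O\mathcal V=O$, which proves Eq.~\eqref{dyn}.

\textit{Thermal phonons.} Equation~\eqref{norm} holds for all initial states. Suppose the spin configuration is definite and each atom is independently in a mixture of motional eigenstates, with excited weight at most $p$. Each excited eigenstate is obtained from the ground state by a unitary $Y_\alpha$ acting on that atom $\alpha$ alone. Replacing the mixtures by ground states one atom at a time changes $\av{O_{\rm d}(t)}$ by at most $p\sum_\alpha\sup_{Y_\alpha}\|[O_{\rm d}(t),Y_\alpha]\|$. By Eq.~\eqref{LR} this is at most $C\|O\|p(1+\Omega t)^d$.

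\section{Imperfect commensurability and curvature}

Let $\mathcal E(\xi)$ be the free energy, or the ground-state energy, of $p^2/2m+m\omega^2z^2/2-U\cos[q(z+\xi)]$. This function is smooth, even and has period $2\pi/q$, so $\mathcal E'$ vanishes at all multiples of $\pi/q$. Unequal forces, a deviation from Eq.~\eqref{comm} or a shifted standing wave move $\xi$ slightly away from $\pi N/q$. They therefore change $\mathcal E$ only at second order. Their effect on the quadratic part of Eq.~\eqref{square} involves only one- and two-body terms.

Finally we estimate the effect of curvature, to first order in the curvature and to zeroth order in $U$. Consider a square plaquette with an isotropic mediator trap and $z_0=\rho_0$. The unit vectors $\bm b_j$ from the spins to the mediator satisfy $\bm b_j\cdot\bm b_l=1/2$ for adjacent spins and $\bm b_j\cdot\bm b_l=0$ for opposite ones. The mean displacement of the mediator is $\bm u=\sqrt2\,\delta\sum_ln_l\bm b_l$. For a spin-mediator potential $V(R)$, the multi-body part of the correction is contained in
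\begin{equation}
\frac12\sum_jn_j\Big[\Big(V''-\frac{V'}R\Big)(\bm b_j\cdot\bm u)^2+\frac{V'}R\,\bm u^2\Big].
\end{equation}
This is cubic in the occupations, and each product of three distinct $n_j$ has the coefficient $\delta^2(V''+3V'/R)/2$. The corresponding $ZZZ$ terms have magnitude $\delta^2|V''+3V'/R|/16$ and vanish for $V''=-3V'/R$.

For $V\propto R^{-3}$, using $|V'|=\sqrt2f$, this magnitude is $\sqrt2A\delta/8R$. With $\delta=133$~nm and $R=5\ \mu$m it is about $0.005A$, or $5\%$ of the value of $J$ quoted in the main text. For a van der Waals potential it is four times larger. The accompanying one- and two-body shifts can be absorbed in $\Delta_j$ and $V_{jl}$.

\end{document}
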